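\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calV}{\mathcal V}
\newcommand{\calE}{\mathcal E}
\newcommand{\calT}{\mathcal T}
\newcommand{\jj}{\mathrm j}
\newcommand{\T}{^{\sf T}}
\newcommand{\ones}{\mathbf 1}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Secant and Exact Popov-like Conditions\\ for Power Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

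\begin{document}
\maketitle

\begin{abstract}
Monshizadeh and Lestas gave two decentralized sufficient conditions for frequency stability of power networks: a secant condition for nonlinear generation dynamics, and a Popov-like condition for linear generation dynamics with bounded line parameters. We replace the first by a sharp condition and the second by an exact one. For cascades of nonlinear lags, we show that deadbands, saturations and other monotone maps in front of a lag need not be counted in the secant condition. This removes the gain restriction for first-order governors and doubles the admissible gain for second-order ones. For linear generation dynamics, we give a frequency-domain condition that is necessary and sufficient for exponential stability of all networks built from a given family of buses, with some margin in the line bounds. The common-multiplier tests in the literature are special cases. They underestimate the admissible line strength by a factor of at most two, and an example shows that this factor is sharp.
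\end{abstract}

\noindent\textbf{Keywords:} Power network stability, Secant conditions, Popov criterion, Scale-free stability

\section{Introduction}

A grid whose devices and lines keep changing calls for stability conditions that each bus can check on its own. Turbine-governor dynamics make this difficult, since they are usually not passive and often contain deadbands and saturation. Small-gain arguments \cite{ZL} and passivity of the aggregate bus dynamics \cite{KDSL} both restrict the droop gain relative to the damping. It is natural to ask how much of such a restriction is really needed.

Monshizadeh and Lestas \cite{ML} proved two results in this direction. In the first, the generation dynamics at a bus with damping $D$ form a cascade of $n$ output strictly passive blocks with indices $Q_1,\dots,Q_n$. Stability follows from the secant condition $DQ_1\cdots Q_n>\cos^{n+1}(\pi/(n+1))$, where $n$ counts static as well as dynamic blocks. In the second, bus $i$ is linear with transfer function $G_i$, and its lines have total weight at most $\sigma_i/2$. Local convergence follows if $\sigma_i^{-1}+(1+\rho s)G_i(s)/s$ is positive real for all $i$, with a common $\rho>0$.

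Pates and Mallada \cite{PM} allow a general positive real multiplier, common to all buses, in place of the Popov multiplier. They treat the normalized Laplacian as an arbitrary symmetric matrix between $0$ and $I$, and argue that essentially no better decentralized test exists. Related sufficient conditions appear in \cite{LV,JK,PV,DKAL}. Recent work covers much more detailed grid models \cite{HL}, optimizes multipliers within a prescribed class \cite{Gor}, and shows that the network spectrum alone does not determine stability when buses are heterogeneous \cite{PL}. We are not aware of a condition that is necessary and sufficient under the line bounds of \cite{ML,PM}.

In this paper we first show that, for cascades of nonlinear lags, the secant condition holds with $n$ equal to the number of lags, and that the resulting bound is optimal (Theorem~\ref{t:secant}). In the two basic examples of \cite{ML}, the bound on the ratio of droop gain to damping improves from $8$ to $\infty$ and from $4$ to $8$. The latter values were known for linear governors \cite{KDSL}. The proof applies the diagonal stability theorem of Arcak and Sontag \cite{AS} to the time derivatives of the signals. Dissipativity in terms of derivatives is known as $\delta$-passivity \cite{FS} or Krasovskii passivity \cite{KKS}, and our storage function is a regularized version of the gap functions used for best response dynamics \cite{HS}.

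Our principal result, Theorem~\ref{t:exact}, determines when all networks built from a given family of linear buses are stable. At each frequency every bus defines a point of the complex plane. These points must avoid a convex set that contains at least one of $r$ and $1/r$ for every $r\neq0$. If there is no such set, we construct a finite network with an undamped mode. The tests of \cite{ML,PM} amount to using only discs, and we determine how much this can lose. The sufficiency argument is close in spirit to the S-hull conditions of Lestas and Vinnicombe \cite{LV} and to the parabola theorems for continued fractions \cite{JT}.

Section~\ref{s:model} gives the model, and Section~\ref{s:synch} fixes the notion of stability. The results are stated, illustrated and proved in Section~\ref{s:main}. Section~\ref{s:concl} concludes, and two proofs are deferred to the Appendix.

\medskip\noindent\textbf{Notation.} The imaginary unit is $\jj$, a star denotes the conjugate (transpose), $|\cdot|$ is the Euclidean norm, and $\ones$ is the all-ones vector. Trigonometric functions act entrywise on vectors. The letter $C$ denotes a positive constant that may change from line to line.

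\section{Differential-algebraic network model}\label{s:model}

We use the model of \cite{ML}. The network is a connected undirected graph with buses $\calV=\calV_g\cup\calV_\ell$, lines $\calE$, and incidence matrix $R$. Lines are lossless and voltage magnitudes are constant. Each line therefore has a constant weight $\gamma_{ij}>0$, the product of the modulus of its susceptance and the two voltage magnitudes. With $\Gamma=\diag(\gamma_{ij})$, phase angles $\theta$, and $\eta=R\T\theta$, the active powers drawn from the buses are
\begin{equation}\label{e:flow}
p(\theta)=R\Gamma\sin(\eta).
\end{equation}
Generation buses and constant power loads obey
\begin{subequations}\label{e:model}
\begin{align}
\dot\theta_i=\omega_i,\qquad M_i\dot\omega_i&=-D_i\omega_i-p_i(\theta)+p_i^{\rm set}+u_i, && i\in\calV_g,\label{e:swing}\\
0&=-p_i(\theta)+p_i^{\rm set}, && i\in\calV_\ell.\label{e:load}
\end{align}
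\end{subequations}
Here $M_i,D_i>0$, the setpoints $p_i^{\rm set}$ are constant, and $\calV_g\ne\emptyset$. The power $u_i$ is the output of generation dynamics with input $-\omega_i$ and state $\xi_i$, specified in Section~\ref{s:main}.

\section{Synchronous solutions and reduced coordinates}\label{s:synch}

A \emph{synchronous solution} is a solution with $\ol\theta(t)=\ol\theta(0)+\ol\omega t\ones$ for some $\ol\omega\in\R$, with constant $\ol\xi$, and with $|\ol\eta_{ij}|<\pi/2$ on every line. A tilde denotes the deviation from such a solution.

The Jacobian of $p$ at $\ol\theta$ is the weighted Laplacian $R\Lambda R\T$, where $\Lambda=\diag(\gamma_{ij}\cos\ol\eta_{ij})$. Its load block is positive definite. Near the synchronous solution, \eqref{e:load} thus determines the load angles as smooth functions of the generator angles. Fix a reference bus $0\in\calV_g$ and put $\varphi=\theta-\theta_0\ones$. The model is then locally an ordinary differential equation in
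\[
x=(\varphi_i,\omega_i,\xi_i)_{i\in\calV_g},\qquad \varphi_0=0,
\]
and the synchronous solution is an equilibrium $\ol x$. All stability statements refer to this equilibrium.

After the load angles are eliminated, the Jacobian of the generator powers is the Schur complement $L$ of the load block in $R\Lambda R\T$. The matrix $L$ is again the Laplacian of a connected weighted graph \cite{DB}. Since a positive semidefinite matrix is subtracted in forming it,
\begin{equation}\label{e:kron}
L_{ii}\le\sum\nolimits_j\gamma_{ij},\qquad i\in\calV_g.
\end{equation}

\section{Main results}\label{s:main}

\subsection{A dissipation inequality for nonlinear lags}

We call the scalar system
\begin{equation}\label{e:lag}
\tau\dot\xi=-c(\xi)+k(v),\qquad \tau>0,
\end{equation}
a \emph{lag with slope bounds} $q,\rho>0$ if $c:\R\to\R$ is locally Lipschitz with all difference quotients at least $q$, and $k:\R\to\R$ has all difference quotients in $[0,\rho]$. Differentiability is not assumed. In \cite{ML} such a system counts as two passive blocks. From $\dot v$ to $\dot\xi$, it behaves as a single one.

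\begin{lemma}\label{l:lag}
For every $\delta>0$ there is a locally Lipschitz function $S(v,\xi)$ such that $C^{-1}\dot\xi^2\le S\le C\dot\xi^2$, where $\dot\xi$ is given by \eqref{e:lag}, and
\[
\dot S\le \dot v\dot\xi-\frac q\rho\,\dot\xi^2+\delta(\dot v^2+\dot\xi^2)
\]
almost everywhere along each solution with a locally Lipschitz input. The constant $C$ depends only on $\tau,q,\rho,\delta$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the map $k_\varepsilon(v)=k(v)+\varepsilon v$ is a bijection with difference quotients in $[\varepsilon,\rho+\varepsilon]$. Let $\Phi$ be a primitive of $k_\varepsilon$ and $\Psi$ its Legendre transform, so that $\Psi'=k_\varepsilon^{-1}$. Put $y=c(\xi)+\varepsilon v$ and $\Delta=v-k_\varepsilon^{-1}(y)$, and define $S$ by
\[
\tau S=\Phi(v)+\Psi(y)-vy=\int_{v-\Delta}^{v}\big(k_\varepsilon(r)-y\big)\,dr .
\]
Since $\tau\dot\xi=k_\varepsilon(v)-k_\varepsilon(v-\Delta)$, the numbers $\Delta$ and $\dot\xi$ have the same sign, and
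\[
\varepsilon|\Delta|\le\tau|\dot\xi|\le(\rho+\varepsilon)|\Delta|,\qquad
\varepsilon\Delta^2\le2\tau S\le(\rho+\varepsilon)\Delta^2 .
\]
This gives the bounds on $S$. Almost everywhere,
\[
\tau\dot S=\tau\dot\xi\dot v-\Delta\dot y\le\tau\dot\xi\dot v-q\Delta\dot\xi-\varepsilon\Delta\dot v .
\]
Moreover, $\varepsilon|\Delta\dot v|\le\frac12\sqrt\varepsilon\,(\varepsilon\Delta^2+\dot v^2)\le\frac12\sqrt\varepsilon\,(\tau\Delta\dot\xi+\dot v^2)$. When $\tau\sqrt\varepsilon<2q$, we obtain
\[
\dot S\le\dot v\dot\xi-\frac{q-\tau\sqrt\varepsilon/2}{\rho+\varepsilon}\,\dot\xi^2+\frac{\sqrt\varepsilon}{2\tau}\,\dot v^2 ,
\]
and it remains to take $\varepsilon$ small.
\end{proof}

\subsection{Sharp secant conditions}

\begin{assumption}\label{a:lags}
For each $i\in\calV_g$, the generation dynamics are a cascade of $n_i\ge1$ lags
\[
\tau_{il}\dot\xi_{il}=-c_{il}(\xi_{il})+k_{il}(\xi_{i,l-1}),\quad l=1,\dots,n_i,\qquad \xi_{i0}:=-\omega_i,\quad u_i=\xi_{in_i},
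\]
with slope bounds $q_{il},\rho_{il}$. We write $Q_{il}=q_{il}/\rho_{il}$.
\end{assumption}

\begin{theorem}\label{t:secant}
Let Assumption~\ref{a:lags} hold, and suppose that
\begin{equation}\label{e:secant}
D_iQ_{i1}\cdots Q_{in_i}>\Big(\cos\frac{\pi}{n_i+1}\Big)^{n_i+1},\qquad i\in\calV_g .
\end{equation}
Then every synchronous solution is locally exponentially stable. If $\sin(\eta)$ is replaced by $\eta$ in \eqref{e:flow}, it is globally asymptotically stable.

Conversely, for any inertia, damping and slope bounds that violate \eqref{e:secant}, there are lags with these slope bounds and a network of such buses with a synchronous solution that is not asymptotically stable.
\end{theorem}

\begin{proof}
We work in a small neighborhood of $\ol x$. There $\theta$ is twice continuously differentiable in time, the derivatives $\dot\eta,\dot\omega,\dot\xi$ are functions of $x$, and $|\dot\eta|\le C|\tilde\omega|$.

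\emph{Step 1: the differentiated system.} For $n\ge2$ and positive $D,Q_1,\dots,Q_n$, \cite[Thm.~1]{AS} states that the quadratic form
\begin{equation}\label{e:form}
-Dz_0^2-z_0z_n+\sum_{l=1}^n\alpha_l\,(z_{l-1}z_l-Q_lz_l^2)
\end{equation}
is negative definite for some $\alpha_l>0$ if and only if $DQ_1\cdots Q_n>\cos^{n+1}(\pi/(n+1))$. For $n=1$ it is negative definite with $\alpha_1=1$. Choose such weights $\alpha_{il}$ at each bus, take $S_{il}$ from Lemma~\ref{l:lag}, and set
\[
V_1=\frac12\sum_{\calE}\gamma_{ij}\cos(\eta_{ij})\,\dot\eta_{ij}^2+\sum_{i\in\calV_g}\Big(\frac12M_i\dot\omega_i^2+\sum_{l}\alpha_{il}S_{il}\Big).
\]
The first term has derivative $\ddot\theta\T\dot p-\frac12\sum_\calE\gamma_{ij}\sin(\eta_{ij})\dot\eta_{ij}^3$. As $\dot p_i=0$ at the loads, $\ddot\theta\T\dot p=\sum_{\calV_g}\dot\omega_i\dot p_i$. This cancels the network term in
\[
M_i\dot\omega_i\ddot\omega_i=-D_i\dot\omega_i^2-\dot\omega_i\dot p_i+\dot\omega_i\dot u_i .
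\]
By Lemma~\ref{l:lag}, what remains at bus $i$ is at most the form \eqref{e:form} at $z_l=\dot\xi_{il}$, $l=0,\dots,n_i$, plus a multiple of $\delta|z|^2$. For small $\delta$ there is therefore $\lambda>0$ such that, almost everywhere,
\begin{equation}\label{e:V1}
\dot V_1\le-\lambda\big(|\dot\omega|^2+|\dot\xi|^2\big)+C|\tilde\omega|^3 .
\end{equation}

\emph{Step 2: the energy function.} As in \cite{ML}, let
\[
V_0=\frac12\sum_{\calV_g}M_i\tilde\omega_i^2+\sum_\calE\gamma_{ij}\int_{\ol\eta_{ij}}^{\eta_{ij}}(\sin r-\sin\ol\eta_{ij})\,dr .
\]
Since $\ones\T\tilde p=0$ and $\tilde p_i=0$ at the loads, $\dot V_0=\sum_{\calV_g}(-D_i\tilde\omega_i^2+\tilde\omega_i\tilde u_i)$. Define $\xi^\circ_{i0}=-\omega_i$ and $\xi^\circ_{il}=c_{il}^{-1}(k_{il}(\xi^\circ_{i,l-1}))$. Each $\xi^\circ_{il}$ is a nondecreasing Lipschitz function of $-\omega_i$, and it equals $\ol\xi_{il}$ when $\omega_i=\ol\omega$. The lag equations give
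\[
q_{il}|\xi_{il}-\xi^\circ_{il}|\le\tau_{il}|\dot\xi_{il}|+\rho_{il}|\xi_{i,l-1}-\xi^\circ_{i,l-1}|,
\]
so $|\xi-\xi^\circ|\le C|\dot\xi|$. By monotonicity, $\tilde\omega_i(\xi^\circ_{in_i}-\ol u_i)\le0$, and hence $\tilde\omega_i\tilde u_i\le C|\tilde\omega_i||\dot\xi|$. Consequently
\begin{equation}\label{e:V0}
\dot V_0\le-\frac12\sum_{\calV_g}D_i\tilde\omega_i^2+C|\dot\xi|^2,\qquad |\tilde\xi|\le C\big(|\tilde\omega|+|\dot\xi|\big).
\end{equation}

\emph{Step 3: combination.} Let $J=|\tilde\omega|^2+|\dot\omega|^2+|\dot\xi|^2$. By \eqref{e:swing} and \eqref{e:V0}, $|\tilde p|^2\le CJ$. Also
\[
C^{-1}|\tilde\eta|^2\le\tilde\eta\T\Gamma(\sin\eta-\sin\ol\eta)=\tilde\varphi\T\tilde p\le C|\tilde\eta||\tilde p| .
\]
Thus $|\tilde x|^2\le CJ$, while $J\le C|\tilde x|^2$ because the vector field is locally Lipschitz. Fix $T$ so large that $T\lambda$ exceeds the coefficient of $|\dot\xi|^2$ in \eqref{e:V0}, and let $V=V_0+TV_1$. Then
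\[
C^{-1}J\le V\le CJ,\qquad \dot V\le-C^{-1}J+C|\tilde\omega|^3 .
\]
In a smaller neighborhood $\dot V\le-C^{-1}V$, which proves local exponential stability.

For linear flows, replace $\sin r$ by $r$ and $\cos r$ by $1$ throughout. The cubic term disappears. The inequalities $|\tilde x|^2\le CJ$, $C^{-1}J\le V\le CJ$ and $\dot V\le-C^{-1}V$ then hold on the whole state space, which gives global asymptotic stability.

\emph{Step 4: the converse.} Take identical buses with $c_l(\xi)=q_l\xi$, $k_l(v)=\rho_lv$ and $\tau_l=q_lM/D$, with no loads and $p^{\rm set}=0$. The subspace on which all buses have the same state is invariant. The frequency dynamics on it are linear, with characteristic equation $DQ_1\cdots Q_n(1+Ms/D)^{n+1}=-1$. One root is given by
\[
1+Ms/D=(DQ_1\cdots Q_n)^{-1/(n+1)}e^{\jj\pi/(n+1)},
\]
and it has $\re s\ge0$ when \eqref{e:secant} fails.
\end{proof}

\begin{example}
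Let $k$ be a nondecreasing droop characteristic with slope at most $\rho$, possibly with deadband and saturation. For the first-order governor $\tau\dot\xi=-\xi+k(-\omega)$, $u=\xi$, the condition of \cite{ML} is $\rho<8D$. Condition \eqref{e:secant} holds for every $\rho$. For the second-order model
\[
\tau_1\dot\xi_1=-c(\xi_1)+k(-\omega),\qquad \tau_2\dot\xi_2=-\xi_2+\xi_1,\qquad u=\xi_2,
\]
the condition of \cite{ML} is $\rho/q<4D$, and \eqref{e:secant} reads $\rho/q<8D$.\hfill$\square$
\end{example}

\begin{remark}
Theorem~\ref{t:secant} does not follow from linearization. The equilibrium may sit at a corner of $k_{il}$, and the neighborhood obtained in the proof depends on $k_{il}$ only through $\rho_{il}$. On the other hand, Assumption~\ref{a:lags} is more specific than the abstract passivity assumption of \cite{ML}. In particular, we do not improve on \cite{ML} when a further static nonlinearity follows the last lag. With sinusoidal flows, our estimate of the region of attraction may also be smaller than theirs when both results apply.
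\end{remark}

\subsection{Exact conditions under bounds on the line parameters}

We now consider linear generation dynamics $\dot\xi_i=A_i\xi_i-B_i\omega_i$, $u_i=C_i\xi_i$, which may also be absent. With $\chi_i=(\omega_i,\xi_i)$ and $v_i=p_i^{\rm set}-p_i(\theta)$, a generation bus reads $\dot\chi_i=F_i\chi_i+b_iv_i$. Its transfer function from $v_i$ to $\omega_i$ is
\[
G_i(s)=\frac1{M_is+D_i+C_i(sI-A_i)^{-1}B_i}.
\]
A \emph{type} $a$ consists of such a bus model and a number $\sigma_a>0$. We fix a finite family $\calT$ of types. A bus inherits the data of its type.

\begin{definition}
A network \eqref{e:model} is \emph{$\kappa$-admissible} if each generation bus has a type in $\calT$ and
\begin{equation}\label{e:bound}
\sum\nolimits_j\gamma_{ij}\le\tfrac12\kappa\,\sigma_i,\qquad i\in\calV_g .
\end{equation}
Its size, topology, loads and setpoints are otherwise arbitrary. The family is \emph{$\kappa$-stable} if every synchronous solution of every $\kappa$-admissible network is locally exponentially stable. The supremum of such $\kappa$ is denoted by $\kappa_{\max}$.
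\end{definition}

For $\kappa=1$, \eqref{e:bound} is the line bound of \cite{ML}. Unlike the Popov-like theorem there, we allow algebraic load buses.

\begin{assumption}\label{a:hurwitz}
For each $a\in\calT$, the matrix $F_a$ is Hurwitz and $G_a(0)>0$.
\end{assumption}

This assumption is necessary for $\kappa$-stability with any $\kappa>0$. A single bus is an admissible network, so $F_a$ must be Hurwitz. If $G_a(0)\le0$, two buses of type $a$ joined by a line of weight $\gamma$ have a real eigenvalue $s\ge0$, given by $s+2\gamma G_a(s)=0$.

For $\nu>0$ we define
\[
y_a(\nu)=\frac{\jj\nu}{G_a(\jj\nu)},\qquad w_a(\nu)=1+\frac{2y_a(\nu)}{\sigma_a},
\]
with the value $\infty$ where $G_a(\jj\nu)=0$. Note that $y_a(\nu)\ne0$.

\begin{definition}
A compact convex set $K\subset\C$ is \emph{reciprocal} if, for every $r\ne0$, it contains at least one of $r$ and $1/r$.
\end{definition}

We state the main result now and prove it at the end of the subsection.

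\begin{theorem}\label{t:exact}
Under Assumption~\ref{a:hurwitz}, the following statements are equivalent.
\begin{enumerate}
\item[(a)] The family $\calT$ is $\kappa$-stable for some $\kappa>1$.
\item[(b)] For every $\nu>0$, some reciprocal set contains none of the points $w_a(\nu)$, $a\in\calT$.
\item[(c)] For every $\nu>0$ there are angles $\phi_a$ such that the numbers $h_a=\re(e^{\jj\phi_a}w_a(\nu))$ satisfy
\begin{equation}\label{e:pair}
h_a>0,\qquad h_ah_b>\cos^2\frac{\phi_a+\phi_b}{2}
\end{equation}
for all $a,b\in\calT$, including $a=b$. Types with $w_a(\nu)=\infty$ are omitted.
\end{enumerate}
If (c) fails at $\nu$, then for every $\kappa>1$ there is a $\kappa$-admissible network, with no loads and $p^{\rm set}=0$, whose linearization at the origin has the eigenvalue $\jj\nu$.
\end{theorem}

Applying the theorem with $\kappa\sigma_a$ in place of $\sigma_a$ shows that (b) holds for these bounds if and only if $\kappa<\kappa_{\max}$. Thus $\kappa_{\max}$ is determined exactly. The theorem makes no claim about $\kappa$-stability at the single value $\kappa=\kappa_{\max}$.

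\begin{remark}\label{r:code}
Statement (b) has the form of a grid code. The operator announces a set for each frequency, and each bus checks its own curve $w_a$ against it. The theorem says that every finite family satisfying (a) is certified by a code of this form. A code can be found by convex optimization, since \eqref{e:pair} is equivalent to the $2\times2$ linear matrix inequalities \eqref{e:lmi} below. Their number depends on the number of types and not on the size of the network.
\end{remark}

The discs $\{r:|r|^2+2\beta\im r\le1\}$, $\beta\in\R$, are reciprocal. Direct substitution shows that $w_a(\nu)$ lies outside such a disc if and only if
\begin{equation}\label{e:disc}
\frac1{\sigma_a}+\re\Big[(1+\jj\beta)\frac{G_a(\jj\nu)}{\jj\nu}\Big]>0 .
\end{equation}
The \emph{disc test} asks that, for each $\nu>0$, one $\beta$ satisfy \eqref{e:disc} for all types. Let $\kappa_{\rm disc}$ be the supremum of those $\kappa$ for which the bounds $\kappa\sigma_a$ pass it.

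The Popov-like condition of \cite{ML} gives the non-strict form of \eqref{e:disc} with $\beta=\rho\nu$, and hence $\kappa_{\rm disc}\ge1$. The condition of \cite[Thm.~1]{PM} gives $\re[h(\jj\nu)(1+\sigma_aG_a(\jj\nu)/\jj\nu)]>0$ for a common multiplier with $\re h(\jj\nu)\ge0$. After a small perturbation and a normalization of $h(\jj\nu)$, this is again \eqref{e:disc}. So neither criterion certifies more than $\kappa_{\rm disc}$.

\begin{proposition}\label{p:two}
Under Assumption~\ref{a:hurwitz}, $\kappa_{\rm disc}\le\kappa_{\max}\le2\kappa_{\rm disc}$.
\end{proposition}

The proof is in the Appendix. The next example shows that the factor two cannot be reduced.

\begin{example}\label{ex:two}
Consider a machine without governor and a light machine with a second-order governor:
\[
G_1(s)=\frac1{10s+1},\qquad G_2(s)=\frac1{s/4+1+9/(1+s)^2}.
\]
Assumption~\ref{a:hurwitz} holds, as $s^3+6s^2+9s+40$ is Hurwitz. We have $y_1=-10\nu^2+\jj\nu$ and
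\[
y_2=\nu^2\Big(\frac{18}{(1+\nu^2)^2}-\frac14\Big)+\jj\nu\,\frac{(\nu^2-2)(\nu^2-5)}{(1+\nu^2)^2}.
\]
Define $\hat\sigma$ by
\[
\frac1{\hat\sigma}=\max_{2\le\nu^2\le5}\Big(-\re\frac{1+10\jj\nu}{y_2(\nu)}\Big).
\]
The maximum is positive, as $\re y_2+10\nu\im y_2=-9/8$ at $\nu^2=3$.

\emph{The disc test fails if $\sigma_2>\hat\sigma$ and $\sigma_1$ is large.} At the maximizing frequency, \eqref{e:disc} for type 1 forces $\beta>10\nu-|y_1|^2/(\nu\sigma_1)$. For type 2, the left-hand side of \eqref{e:disc} is nonincreasing in $\beta$, and it is negative at $\beta=10\nu$.

\emph{Condition (c) holds for all $\sigma_2<2\hat\sigma$ and all $\sigma_1$.} If $\nu^2\notin[2,5]$, both $w_a$ have positive imaginary part, and $\phi_1=\phi_2=-\pi/2$ satisfy \eqref{e:pair}. If $\nu^2\in[2,5]$, take $\beta$ slightly above $10\nu$, so that $2/\sigma_2+\re[(1+\jj\beta)/y_2]>0$. With $f=1-\jj\beta$, this inequality says that $|w_2-f/2|>|f|/2$. Let $\phi_1=\arg f$ and $\phi_2=-\arg(w_2-f/2)$. Since $\re(fy_1)>0$, we obtain
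\[
h_1>\frac1{|f|}=\cos\phi_1,\qquad
h_2>\frac{|f|}2\big(1+\cos(\phi_1+\phi_2)\big)=|f|\cos^2\frac{\phi_1+\phi_2}2 .
\]
Finally, $h_2>\cos\phi_2$ because $|1-f/2|=|f|/2$, and $\cos\phi_2>0$ because $\re w_2>1$. Thus \eqref{e:pair} holds for all pairs.

For $\sigma_2=\hat\sigma$, it follows that $\kappa_{\max}/\kappa_{\rm disc}\to2$ as $\sigma_1\to\infty$.\hfill$\square$
\end{example}

The Lyapunov function in \cite{ML} takes the nonlinear power flows into account beyond linearization. Under the exact condition, these flows can also be handled on a ball whose radius does not shrink as the network grows. The proof is in the Appendix.

\begin{proposition}\label{p:roa}
Let Assumption~\ref{a:hurwitz} and the statements of Theorem~\ref{t:exact} hold, and let $c_0>0$. There are $\varepsilon,C>0$, depending only on $\calT$ and $c_0$, with the following property. Take any $1$-admissible network with $\calV_\ell=\emptyset$ and any synchronous solution with $\cos\ol\eta_{ij}\ge c_0$ on all lines, and write $X=(\tilde\theta,\tilde\omega,\tilde\xi)$. If $|X(0)|\le\varepsilon$, then $|X(t)|\le C|X(0)|$ for all $t\ge0$, and $(\tilde\eta,\tilde\omega,\tilde\xi)\to0$.
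\end{proposition}

We turn to the proof of Theorem~\ref{t:exact}, starting with two lemmas on reciprocal sets.

\begin{lemma}\label{l:support}
Let $K$ be reciprocal and $h_K(\phi)=\max_{r\in K}\re(e^{\jj\phi}r)$. Then $h_K>0$, and for all $\phi,\phi'$,
\begin{equation}\label{e:support}
h_K(\phi)h_K(\phi')\ge\cos^2\frac{\phi+\phi'}2 .
\end{equation}
Moreover, (b) and (c) are equivalent at each frequency.
\end{lemma}

\begin{proof}
Since $K$ is bounded, it contains every sufficiently small $r\ne0$, so $h_K>0$. Let $c=|\cos\frac{\phi+\phi'}2|$. If \eqref{e:support} fails, choose $t$ with $h_K(\phi)/c<t<c/h_K(\phi')$. For one choice of sign, $r=\pm te^{\jj(\phi'-\phi)/2}$ satisfies $\re(e^{\jj\phi}r)=tc$ and $\re(e^{\jj\phi'}/r)=c/t$. Then neither $r$ nor $1/r$ lies in $K$, a contradiction.

If $w_a\notin K$ is finite, separation gives $\phi_a$ with $\re(e^{\jj\phi_a}w_a)>h_K(\phi_a)$. Hence (b) implies (c).

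Given (c), choose $h'_a\in(0,h_a)$ still satisfying \eqref{e:pair}, and $r_0\ge1$ with $1/r_0\le h_a'$ for all $a$. The set
\[
K=\{r:\ |r|\le r_0,\ \re(e^{\jj\phi_a}r)\le h'_a\text{ for all }a\}
\]
contains no $w_a$, and it contains the disc $|r|\le1/r_0$. Suppose that $r,1/r\notin K$. Then both have modulus at most $r_0$. With $\psi=\arg r$, there are therefore $a,b$ such that
\[
h_a'h_b'<\re(e^{\jj\phi_a}r)\re(e^{\jj\phi_b}/r)=\cos(\phi_a+\psi)\cos(\phi_b-\psi)\le\cos^2\frac{\phi_a+\phi_b}2 .
\]
This contradiction shows that $K$ is reciprocal.
\end{proof}

\begin{lemma}\label{l:coercive}
Let $L$ be a weighted Laplacian, and let $d_i>0$ satisfy $L_{ii}\le d_i$. Let the points $w_i\in\C\cup\{\infty\}$ have distance at least $\delta>0$ from a reciprocal set $K$. Suppose that the complex vectors $\theta,v$ satisfy
\[
d_i(w_i-1)\theta_i+(L\theta)_i=v_i\quad\text{if }w_i\ne\infty,\qquad \theta_i=0\quad\text{if }w_i=\infty .
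\]
Then $\delta\sum_id_i|\theta_i|^2\le\sum_i|\theta_i||v_i|$.
\end{lemma}

\begin{proof}
The matrix $P=\diag(d_i)-L$ is symmetric and entrywise nonnegative, with row sums $d_i$. The equations read $d_iw_i\theta_i-(P\theta)_i=v_i$. Choose $\phi_i$ with $\re(e^{\jj\phi_i}w_i)\ge h_K(\phi_i)+\delta$, and arbitrarily if $w_i=\infty$. By symmetry of $P$ and \eqref{e:support},
\begin{align*}
\re\sum_{i,j}P_{ij}e^{\jj\phi_i}\theta_i^*\theta_j
&=\frac12\sum_{i,j}P_{ij}\re\big[(e^{\jj\phi_i}+e^{-\jj\phi_j})\theta_i^*\theta_j\big]\\
&\le\sum_{i,j}P_{ij}\sqrt{h_K(\phi_i)h_K(\phi_j)}\,|\theta_i||\theta_j|
\le\sum_id_ih_K(\phi_i)|\theta_i|^2 .
\end{align*}
Multiply the $i$th equation by $e^{\jj\phi_i}\theta_i^*$, sum, and take real parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
The vector field is smooth, so local exponential stability is equivalent to the Jacobian being Hurwitz \cite[Cor.~4.3]{Kh}. With $L$ as in Section~\ref{s:synch}, the linearization is
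\begin{equation}\label{e:lin}
\dot\varphi_i=\omega_i-\omega_0,\qquad\dot\chi_i=F_i\chi_i-b_i(L\varphi)_i,\qquad i\in\calV_g .
\end{equation}
Zero is never an eigenvalue. Indeed, a vector in the kernel has a common frequency $\omega_0=-G_i(0)(L\varphi)_i$. Since $\ones\T L=0$ and $G_i(0)>0$, we get $\omega_0=0$, then $L\varphi=0$, and finally $\varphi=0$ and $\chi=0$.

A number $s\ne0$ with $\re s\ge0$ is an eigenvalue if and only if
\begin{equation}\label{e:eig}
s\theta_i=-G_i(s)(L\theta)_i,\qquad i\in\calV_g,
\end{equation}
has a nonzero solution. The correspondence is given by $\theta=\omega/s$ in one direction, and by $\varphi=\theta-\theta_0\ones$ and $\chi_i=-(sI-F_i)^{-1}b_i(L\theta)_i$ in the other. By Lemma~\ref{l:support}, it suffices to show that (b) implies (a) and to prove the last assertion of the theorem.

\medskip\noindent\emph{Sufficiency.} Choose $\nu_0>0$ such that
\begin{equation}\label{e:low}
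G_a(s)\ne0\quad\text{and}\quad|\arg G_a(s)|<\pi/4\qquad\text{for }|s|\le\nu_0,\ a\in\calT .
\end{equation}
If $0<|s|\le\nu_0$ and $\re s\ge0$, then \eqref{e:eig} gives $\sum_i|\theta_i|^2s/G_i(s)=-\theta^*L\theta\le0$. The numbers $s/G_i(s)$ lie in the open convex sector of half-angle $\pi/4$ about $s$, which does not meet $(-\infty,0]$. Hence $\theta=0$, whatever the Laplacian $L$.

Each $w_a$ is continuous with values in the Riemann sphere and tends to $\infty$ as $\nu\to\infty$. Use the unit disc for large $\nu$, and (b) with a finite cover on the remaining compact interval. This yields $\delta>0$ and $\kappa_1>1$ such that, for every $\nu\ge\nu_0$, some reciprocal set $K$ satisfies
\begin{equation}\label{e:margin}
\operatorname{dist}\Big(1+\frac{w_a(\nu)-1}{\kappa},\,K\Big)\ge\delta,\qquad a\in\calT,\quad1\le\kappa\le\kappa_1 .
\end{equation}
Take a $\kappa_1$-admissible network, and replace $L$ by $tL$ in \eqref{e:lin}, where $0<t\le1$. By \eqref{e:kron} and \eqref{e:margin}, Lemma~\ref{l:coercive} applies to \eqref{e:eig} at $s=\jj\nu$, $\nu\ge\nu_0$, with $d_i=\kappa_1\sigma_i/2$ and $v=0$. It gives $\theta=0$. Since the system is real, there is no eigenvalue on the imaginary axis for any $t$.

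Each $G_i$ is bounded on $\re s\ge0$. By \eqref{e:eig}, any eigenvalue in this half-plane thus satisfies $|s|\le Ct$. For small $t$ this is at most $\nu_0$, so there is no such eigenvalue. By continuity of the spectrum, the Jacobian is Hurwitz for all $t\in(0,1]$. This proves (a).

\medskip\noindent\emph{Necessity.} Suppose that (c) fails at $\nu$, and fix $\kappa>1$. We keep only the types with finite $w_a=w_a(\nu)$, and write $d_a=\sigma_a/2$. The plan is to obtain a dual certificate, give it some slack, and realize it as a network.

\emph{Step 1: duality.} There are no complex numbers $f_a$ for which all the Hermitian matrices
\begin{equation}\label{e:lmi}
H_{ab}(f)=\begin{bmatrix}2\re(f_aw_a)&-(f_a+f_b^*)\\-(f_a^*+f_b)&2\re(f_bw_b)\end{bmatrix}
\end{equation}
are positive definite. Otherwise $\phi_a=\arg f_a$ would satisfy \eqref{e:pair}, because
\[
|f_a+f_b^*|^2=(|f_a|-|f_b|)^2+4|f_a||f_b|\cos^2\frac{\phi_a+\phi_b}2 .
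\]
(Conversely, \eqref{e:pair} makes all $H_{ab}$ positive definite with $f_a=e^{\jj\phi_a}$.) The tuples $(H_{ab}(f))_{a,b}$ thus form a real linear space that misses the open cone of positive definite tuples. By separation, there are positive semidefinite matrices $Y_{ab}$, not all zero, with $\sum_{a,b}\tr(Y_{ab}H_{ab}(f))=0$ for all $f$.

The matrix $H_{ba}$ arises from $H_{ab}$ by exchanging both the rows and the columns. By averaging, we may assume the same of the $Y_{ab}$:
\[
Y_{ab}=\begin{bmatrix}\lambda_{ab}&\mu_{ab}^*\\\mu_{ab}&\lambda_{ba}\end{bmatrix}\succeq0,\qquad\mu_{ba}=\mu_{ab}^* .
\]
The trace identity becomes $\sum_a\re[f_a\sum_b(w_a\lambda_{ab}-\mu_{ab})]=0$ for all $f$. With $t_a=\sum_b\lambda_{ab}/d_a$, this says
\begin{equation}\label{e:balance}
\sum\nolimits_b(\mu_{ab}-\lambda_{ab})=t_ay_a\qquad\text{for all }a .
\end{equation}
If $t_b=0$, then $\mu_{ab}=0$ for all $a$. We delete such a type $b$, after adding $\lambda_{ab}$ to $\lambda_{aa}$ for each other $a$. This preserves \eqref{e:balance}, the numbers $t_a$, and semidefiniteness. At least one type remains, and now all $t_a$ are positive.

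\emph{Step 2: creating slack.} Add a small $\varepsilon>0$ to every $\lambda_{ab}$ and every $\mu_{ab}$, keeping the $t_a$ fixed. Then \eqref{e:balance} still holds, all $\lambda_{ab}$ are positive, and
\[
\Pi_a:=\sum\nolimits_b\lambda_{ab}\le\kappa\,d_at_a .
\]
We have added $\varepsilon\ones\ones\T$ to each $Y_{ab}$. The sum is singular only if it annihilates $(1,-1)\T$, and then $\mu_{ab}=\lambda_{ab}$. Since $t_ay_a\ne0$, \eqref{e:balance} shows that at least one $Y_{ab}$ is positive definite.

Consider the real symmetric matrix $Z=\diag(\Pi_a)-[\,|\mu_{ab}|\,]$. For real $x$,
\[
x\T Zx=\frac12\sum_{a,b}\big(\lambda_{ab}x_a^2+\lambda_{ba}x_b^2-2|\mu_{ab}|x_ax_b\big),
\]
and each summand is nonnegative. Let $x\ne0$. If $x_a\ne0=x_b$ for some $a,b$, the corresponding summand is positive. If no entry of $x$ vanishes, the summand of a positive definite $Y_{ab}$ is positive. Hence $Z$ is positive definite.

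A positive definite matrix with nonpositive off-diagonal entries has an entrywise nonnegative inverse \cite[Ch.~6]{BP}. So $x=Z^{-1}\ones$ has positive entries and satisfies
\begin{equation}\label{e:slack}
\sum\nolimits_b|\mu_{ab}|x_b<\Pi_ax_a\qquad\text{for all }a .
\end{equation}
These inequalities are strict and homogeneous. After perturbing and rescaling $x$, we may therefore assume that all the numbers $N_a=t_ax_a^2$ are positive integers.

\emph{Step 3: the network.} Choose an even $N\ge4$ such that \eqref{e:slack} survives multiplication of its left-hand side by $\sec(\pi/N)$, and let $\zeta=e^{2\pi\jj/N}$. Any complex number $z$ is a nonnegative combination of two consecutive powers of $\zeta$, with coefficient sum at most $|z|\sec(\pi/N)$. For real $z$, only $\zeta^0$ or $\zeta^{N/2}$ is needed. We can thus choose $\gamma_{ab}(l)\ge0$, $l\in\mathbb Z/N\mathbb Z$, with
\[
\gamma_{ba}(-l)=\gamma_{ab}(l),\qquad\sum_l\gamma_{ab}(l)\zeta^l=\mu_{ab}x_ax_b,\qquad\sum_{b,l}\gamma_{ab}(l)=\Pi_ax_a^2 .
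\]
Equality in the last relation is reached by adding equal amounts to $\gamma_{aa}(0)$ and $\gamma_{aa}(N/2)$, which does not affect the other two relations.

For each pair $(a,l)$, take a group of $N_a$ buses of type $a$. Join each bus of group $(a,l)$ to each other bus of group $(b,l')$ by a line of weight $\gamma_{ab}(l'-l)/(N_aN_b)$, omitting lines of weight zero. The total weight at a bus of type $a$ is at most $\Pi_ax_a^2/N_a\le\kappa d_a$, so \eqref{e:bound} holds.

Let $L$ be the Laplacian of this graph, and let $\theta_i=\zeta^l/x_a$ on group $(a,l)$. For a bus $i$ of this group, \eqref{e:balance} gives
\[
(L\theta)_i=\frac{\zeta^l}{N_a}\sum_{b,l'}\gamma_{ab}(l')\Big(\frac1{x_a}-\frac{\zeta^{l'}}{x_b}\Big)
=\frac{\zeta^lx_a}{N_a}\Big(\Pi_a-\sum_b\mu_{ab}\Big)=-y_a\theta_i .
\]
This is \eqref{e:eig} at $s=\jj\nu$, and no entry of $\theta$ vanishes. Any connected component of the graph, with $p^{\rm set}=0$, is therefore a $\kappa$-admissible network whose linearization at the origin has the eigenvalue $\jj\nu$. In particular, (a) fails.
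\end{proof}

\section{Conclusions}\label{s:concl}

For cascades of nonlinear lags, monotone maps in front of the lags cost nothing in the secant condition, and the bound obtained by counting the lags is optimal. For linear generation dynamics, stability of all networks under given line bounds, with some margin, is equivalent to the avoidance of a reciprocal convex set at each frequency. Common multipliers correspond to discs. They lose at most a factor of two in line strength, and this factor is sharp. We have not determined the best secant constant when static nonlinearities act both before the first lag and after the last one. An exact condition for models with voltage dynamics or lossy lines also remains to be found.

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{p:two}]
The first inequality follows from Theorem~\ref{t:exact}, since the discs are reciprocal. For the second, by scaling it suffices to show that $\kappa_{\max}\le2$ whenever the bounds $\sigma_a$ fail the disc test at some $\nu$.

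Put $g_a=\sigma_aG_a(\jj\nu)/(\jj\nu)$. Then $-1$ lies in the convex hull of $0$ and the $g_a$. Otherwise some real linear functional would be positive at $1$ and at every $1+g_a$, which is \eqref{e:disc}. In the plane, a point of this hull is a convex combination of $0$ and at most two of the $g_a$. Hence
\[
-1=t_1g_a+t_2g_b,\qquad 0<t_1,t_2\le1,\quad g_a,g_b\ne0,
\]
where we take $a=b$ and $t_1=t_2$ if only one of the points is needed.

For the doubled bounds $2\sigma_a$ and $2\sigma_b$, the points in Theorem~\ref{t:exact} are $1+1/g_a$ and $1+1/g_b$. Let $L$ be the Laplacian of a single edge of weight one, and let $d_1=1/t_1$ and $d_2=1/t_2$. With these points, the nonzero vector $\theta=(t_1g_a,-t_2g_b)$ solves the equations of Lemma~\ref{l:coercive} with $v=0$. So no reciprocal set avoids both points, and Theorem~\ref{t:exact} gives $\kappa_{\max}\le2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:roa}]
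All constants in this proof depend only on $\calT$ and $c_0$. We write $\theta,\omega,\chi,v$ for deviations, and $\|\cdot\|_t$ for the $L_2$ norm on $[0,t]$. Let $W=R\Lambda^{1/2}$, so that $L=WW\T$ and $\|W\|^2\le\max_a\sigma_a$. The nonlinear system is
\begin{equation}\label{e:lure}
\dot\theta=\omega,\qquad\dot\chi=F\chi+bv,\qquad v=-W(z+e),\qquad z=W\T\theta,
\end{equation}
where $F$ and $b$ are block diagonal and
\[
e_{ij}=\gamma_{ij}(\gamma_{ij}\cos\ol\eta_{ij})^{-1/2}\big(\sin\eta_{ij}-\sin\ol\eta_{ij}-\tilde\eta_{ij}\cos\ol\eta_{ij}\big).
\]
Taylor's theorem gives $|e|\le c_0^{-1}|\theta||z|$.

First regard $e$ as a free input, with zero initial state. We claim that $\|z\|_t\le C\|e\|_t$. As \eqref{e:lin} is stable, it is enough to bound the frequency response. At frequency $\nu$ we have $y_i\theta_i+(L\theta)_i=-(We)_i$, with $\theta_i=0$ where $y_i=\infty$. For $\nu\ge\nu_0$, Lemma~\ref{l:coercive} and \eqref{e:margin} give $|\theta|\le C|e|$, and so $|z|\le C|e|$. For $0<\nu\le\nu_0$, \eqref{e:low} gives $\re[(1-\jj)y_i]>0$. Multiplying $\sum_iy_i|\theta_i|^2+|z|^2=-z^*e$ by $1-\jj$ and taking real parts yields $|z|\le\sqrt2|e|$. This proves the claim.

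Next allow any initial state. Let $E$ be the block diagonal matrix whose $i$th block is the first row of $F_i^{-1}$. Put $\vartheta=\theta-E\chi$ and $G_0=\diag(G_i(0))$. Then $\dot\vartheta=G_0v$, and so
\begin{equation}\label{e:heat}
\frac{d}{dt}\,\frac12\vartheta\T G_0^{-1}\vartheta=-(z-W\T E\chi)\T(z+e).
\end{equation}
Let a superscript $0$ denote the trajectory of \eqref{e:lure} with the same initial state and the input $e^0=-W\T E\chi^0$. For it, the right-hand side of \eqref{e:heat} is $-|z^0+e^0|^2$, so $\|z^0+e^0\|_t\le C|X(0)|$. Since the $F_a$ are Hurwitz, the same bound holds in turn for $v^0$, $\chi^0$, $e^0$ and $z^0$. Applying the claim to the difference of the two trajectories, we obtain
\[
\|z\|_t\le C_1\big(|X(0)|+\|e\|_t\big).
\]

Now return to the nonlinear system. As long as $|\theta|\le\varepsilon_1:=c_0/(2C_1)$ on $[0,t]$, we have $C_1\|e\|_t\le\frac12\|z\|_t$, and hence $\|z\|_t+\|e\|_t\le C|X(0)|$. Stability of the $F_a$ then bounds $\|\chi\|_t$ and $|\chi(t)|$ by $C|X(0)|$, and integrating \eqref{e:heat} does the same for $|\vartheta(t)|$. Thus $|X(t)|\le C_2|X(0)|$, where we may assume $C_2\ge1$.

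If $|X(0)|\le\varepsilon:=\varepsilon_1/(2C_2)$, then $|\theta|$ never reaches $\varepsilon_1$, and these bounds hold for all $t$. The signals $z=\Lambda^{1/2}\tilde\eta$ and $\chi$ are square integrable and have bounded derivatives, so they tend to zero.
\end{proof}

\end{document}
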